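\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\SFL}{(S,\calf,\call)}
\newcommand{\Res}{\operatorname{Res}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
\newcommand{\aut}{\operatorname{Aut}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The transfer for $p$-local finite groups]{A short construction of the transfer in $p$-local finite group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
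\subjclass[2020]{20J06, 20D20, 55R40.}
\keywords{fusion system, $p$-local finite group, transfer, covering category.}

\begin{abstract}
We give a short proof of the theorem of Levi and Ragnarsson that a subgroup of index prime to $p$ in a $p$-local finite group admits a cohomology transfer for every coefficient system. The transfer is a sum over the sheets of a covering category, and its properties are identities between finite sums.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-local finite group is a triple $\SFL$ which abstracts the structure of a finite group at the prime $p$. The finite $p$-group $S$ plays the part of a Sylow subgroup, the fusion system $\calf$ records conjugations among its subgroups, and the linking system $\call$ is a finite category whose nerve, after $p$-completion, serves as a classifying space.

These objects were defined by Broto, Levi and Oliver \cite{BLO2}, who also described their cohomology with constant mod $p$ coefficients. Levi and Ragnarsson \cite{LR} went on to consider an arbitrary \emph{coefficient system}, that is, a covariant functor $M$ from $\call$ to abelian groups, with its higher limits $H^*(\call,M)$. An example of Oliver \cite[Prop.~1.1]{LR} shows that restriction to $S$ need no longer be injective. Subgroups of index prime to $p$ behave better. By \cite{BCGLO2}, they correspond to the subgroups $H$ of a finite $p'$-group $\Gamma=\Gamma_{p'}(\calf)$, and their linking systems are subcategories $\call_H\subseteq\call=\call_\Gamma$. Our purpose is to give a simpler proof of the main result of \cite{LR}.

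\begin{theorem}[{\cite[Thm.~1.3]{LR}}]\label{main}
Let $\SFL$ be a $p$-local finite group, and let $M$ be any coefficient system on $\call$. For $H\le K\le\Gamma$ there are homomorphisms
\[\Tr_H^K\colon H^*(\call_H,M)\to H^*(\call_K,M)\]
with $\Tr_H^K\circ\Res_H^K=|K:H|\cdot\mathrm{Id}$, for which the double coset formula and Frobenius reciprocity hold.
\end{theorem}

The transfer is given in Definition \ref{transfer}, and the three properties are Propositions \ref{norm}, \ref{double-coset} and \ref{frobenius}.

The proof in \cite{LR}, which is the only one we know of for arbitrary coefficients, computes Kan extensions along $\call_H\to\call$ by retracting comma categories onto groupoids. It defines the transfer through Shapiro's lemma, constructs it a second time on injective resolutions, and compares the two constructions. We replace all of this by one observation: $\call_H$ is \emph{equivalent as a category} to a finite covering of $\call$. Equivalences preserve cohomology with all coefficients, and on a covering one can add up the values of a cochain over the lifts of a simplex.

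The ingredients are known. The comparison of $\call_H$ with a covering category goes back to \cite[Thm.~3.9]{BCGLO2} and its proof, where the aim is to identify the homotopy type of $|\call_H|$. The covering and the sum over its sheets appear in \cite[\S\S3.6, 5.2]{LR}. There, as in later work of Molinier \cite[\S4]{Mo}, the comparison is used as a homotopy equivalence of nerves, and so is applied only to locally constant coefficients. Summation over lifts is the classical transfer \cite{Ec}, \cite[\S3.G]{Ha}, and reading the double coset formula off a pullback of $\Gamma$-sets is the point of view of Dress \cite{Dr}. What we add is that these ingredients already prove Theorem \ref{main} in full.

Section 2 contains the input from fusion theory, and Section 3 recalls the cochain complex of a category. We construct the transfer in Section 4 and verify its properties in Section 5. Along the way we recover the geometric interpretation and the stable elements theorem of \cite{LR}, in Subsections \ref{sub:geometric} and \ref{sub:stable}. The proof of Theorem \ref{main} does not depend on those two subsections.

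\section{$p$-local finite groups}

This section fixes notation and proves the one property of $\call$ on which the argument depends.

\subsection{Fusion and Linking Systems}
Fix a $p$-local finite group $\SFL$. We need only the following parts of the definitions in \cite[\S1]{BLO2}.

The objects of $\calf$ are the subgroups of $S$. Its morphisms are injective homomorphisms, each of which is an isomorphism in $\calf$ followed by an inclusion. Write $\aut_S(P)\le\aut_\calf(P)$ for the group of conjugations by elements of $N_S(P)$. Every subgroup is isomorphic in $\calf$ to a fully normalized subgroup $Q$, and for such $Q$ the saturation axioms give:
\begin{enumerate}
\item[(I)] $\aut_S(Q)$ is a Sylow $p$-subgroup of $\aut_\calf(Q)$;
\item[(II)] an isomorphism $\varphi\colon P\to Q$ in $\calf$ with $\varphi\aut_S(P)\varphi^{-1}\le\aut_S(Q)$ extends to a morphism $N_S(P)\to S$ in $\calf$.
\end{enumerate}

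The centric subgroups span a full subcategory $\calf^c$, which contains $S$ and is closed under isomorphisms and overgroups. The category $\call$ has the same objects as $\calf^c$, and comes with a full functor $\pi\colon\call\to\calf^c$ which is the identity on objects. The lifts of $\mathrm{Id}_P$ form a subgroup of $\aut_\call(P)$, isomorphic to $Z(P)$. Hence every lift of an isomorphism is an isomorphism.

\subsection{Subgroups of Index Prime to $p$}
Put $\Gamma=\Gamma_{p'}(\calf)=\pi_1(|\calf^c|,S)$. For $\varphi\colon P\to Q$ in $\calf^c$, let $\Theta(\varphi)\in\Gamma$ be the class of the loop
\[S\hookleftarrow P\xrightarrow{\ \varphi\ }Q\hookrightarrow S.\]
These classes generate $\Gamma$. We have $\Theta(\psi\varphi)=\Theta(\psi)\Theta(\varphi)$, and $\Theta$ is trivial on inclusions, so restricting a morphism does not change its class. For $\varphi$ in $\call$, we abbreviate $\Theta(\pi(\varphi))$ to $\Theta(\varphi)$.

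\begin{definition}
For $H\le\Gamma$, let $\call_H\subseteq\call$ be the subcategory consisting of all objects, and of the morphisms $\varphi$ with $\Theta(\varphi)\in H$.
\end{definition}

As in \cite{LR}, the setting for Theorem \ref{main} is the classification in \cite[Props.~3.8, 5.2 and Thm.~5.5]{BCGLO2}: the group $\Gamma$ is finite of order prime to $p$, and the linking systems of the subgroups of index prime to $p$ in $\SFL$ are exactly the $\call_H$. The index is by definition $|\Gamma:H|$.

The next lemma amounts to the surjectivity statement in \cite[Thm.~C]{BCGLO2}. For completeness we prove it, by the induction familiar from Alperin's fusion theorem.

\begin{lemma}\label{isos}
For every $P\in\call$ and $g\in\Gamma$, there is an isomorphism $u\colon P'\to P$ in $\call$ with $\Theta(u)=g$.
\end{lemma}
\begin{proof}
If $g=\Theta(\alpha)$ with $\alpha\in\aut_\calf(S)$, then any lift of the restriction $\alpha^{-1}(P)\to P$ of $\alpha$ will do. So it suffices to show that the subgroup $B=\Theta(\aut_\calf(S))$ contains $\Theta(\varphi)$ for every isomorphism $\varphi\colon P\to Q$ in $\calf^c$. We use downward induction on $|P|$, the case $P=S$ being clear.

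Writing $\varphi=\psi^{-1}(\psi\varphi)$, where $\psi$ is an isomorphism from $Q$ to a fully normalized subgroup, we may assume that $Q$ is fully normalized. Since $\Gamma$ is a $p'$-group, the kernel $N$ of $\Theta\colon\aut_\calf(Q)\to\Gamma$ contains every $p$-subgroup of $\aut_\calf(Q)$. By (I) and Sylow's theorem in $N$, some $\chi\in N$ conjugates $\varphi\aut_S(P)\varphi^{-1}$ into $\aut_S(Q)$. By (II), $\chi\varphi$ extends to $N_S(P)>P$, and so $\Theta(\varphi)=\Theta(\chi\varphi)\in B$ by induction.
\end{proof}

\section{Cohomology of functors}

Everything in this section is standard.

\subsection{Cochains and Cup Products}
Let $M$ be a coefficient system on a small category $\calc$. An $n$-cochain $c\in C^n(\calc,M)$ assigns an element $c(\sigma)\in M(P_n)$ to each $n$-simplex
\[\sigma=(P_0\xrightarrow{\varphi_1}P_1\to\cdots\xrightarrow{\varphi_n}P_n)\]
of the nerve. If $d_i\sigma$ is the face omitting $P_i$, then the coboundary of an $(n-1)$-cochain $c$ is
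\[(dc)(\sigma)=\sum_{i=0}^{n-1}(-1)^ic(d_i\sigma)+(-1)^nM(\varphi_n)\,c(d_n\sigma).\]
The cohomology groups $H^*(\calc,M)$ of this complex are the right derived functors of $\lim_\calc$ \cite[XI.6.2]{BK}. If $A$ is a functor from $\calc$ to rings, the cup product of $a\in C^k(\calc,A)$ and $b\in C^{n-k}(\calc,A)$ is given by the Alexander--Whitney formula
\begin{equation}\label{cup}
(a\cup b)(\sigma)=A(\varphi_n\cdots\varphi_{k+1})\bigl(a(\sigma')\bigr)\cdot b(\sigma''),
\end{equation}
where $\sigma'=(P_0\to\cdots\to P_k)$ and $\sigma''=(P_k\to\cdots\to P_n)$.

\subsection{Change of Category}
A functor $F\colon\cald\to\calc$ induces a cochain map $F^*\colon C^*(\calc,M)\to C^*(\cald,MF)$, by $(F^*c)(\sigma)=c(F\sigma)$. It preserves cup products. When $F$ is an inclusion or a projection, we write $M$ for $MF$.

\begin{lemma}\label{invariance}
Let $F,G\colon\cald\to\calc$ be functors, and let $M$ be any coefficient system on $\calc$.
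\begin{enumerate}
\item[(a)] If $\eta\colon F\to G$ is a natural transformation, then $G^*=M(\eta)_*\circ F^*$ on $H^*(\calc,M)$.
\item[(b)] If $F$ is an equivalence, then $F^*$ is an isomorphism in cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
As $M$ varies, both sides of (a) are morphisms of $\delta$-functors out of the universal $\delta$-functor $H^*(\calc,-)$. They agree in degree $0$, since $m_{GP}=M(\eta_P)m_{FP}$ for $m\in\lim_\calc M$, and hence in all degrees. If $E$ is a quasi-inverse of $F$, then by (a) both $E^*F^*$ and $F^*E^*$ are isomorphisms for all coefficients, which gives (b).
\end{proof}

\section{Construction of the transfer}

From now on $M$ is an arbitrary coefficient system on $\call$.

\subsection{Covering Categories}
For a finite $\Gamma$-set $X$, let $\call[X]$ be the category of pairs $(P,x)$ with $P\in\call$ and $x\in X$, in which a morphism $(P,x)\to(Q,y)$ is a morphism $\varphi\colon P\to Q$ of $\call$ with $\Theta(\varphi)x=y$. We pull $M$ back along the projection $\call[X]\to\call$. A $\Gamma$-map $f\colon X\to Y$ induces a functor $(P,x)\mapsto(P,f(x))$, which we also call $f$.

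\begin{lemma}\label{equivalence}
For $H\le\Gamma$, the functor $j_H\colon\call_H\to\call[\Gamma/H]$, $P\mapsto(P,H)$, is an equivalence of categories.
\end{lemma}
\begin{proof}
It is fully faithful, because $\Theta(\varphi)H=H$ exactly when $\Theta(\varphi)\in H$. For any object $(P,gH)$, Lemma \ref{isos} provides an isomorphism $(P',H)\to(P,gH)$.
\end{proof}

By Lemma \ref{invariance}(b), we may therefore use $j_H^*$ to identify
\begin{equation}\label{identify}
H^*(\call[\Gamma/H],M)=H^*(\call_H,M),
\end{equation}
and this identification respects cup products. For $H\le K$, the projection $q_H^K\colon\Gamma/H\to\Gamma/K$ satisfies $q_H^Kj_H=j_K|_{\call_H}$. Thus $(q_H^K)^*$ is identified with the restriction $\Res_H^K$.

\subsection{Summation over Sheets}
A simplex of $\call[X]$ is a pair $(\sigma,x)$, where $\sigma$ is a simplex of $\call$ and $x\in X$ is the label of the initial vertex. The label $x$ is arbitrary and determines the other labels. For a map $f\colon X\to Y$ of finite $\Gamma$-sets we have $(f^*c)(\sigma,x)=c(\sigma,f(x))$, and we define $f_!\colon C^*(\call[X],M)\to C^*(\call[Y],M)$ by
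\[(f_!c)(\sigma,y)=\sum_{x\in f^{-1}(y)}c(\sigma,x).\]

\begin{lemma}
The map $f_!$ commutes with coboundaries.
\end{lemma}
\begin{proof}
The faces of $(\sigma,x)$ are $(d_0\sigma,\Theta(\varphi_1)x)$ and $(d_i\sigma,x)$ for $i>0$. The terms of the coboundary with $i>0$ commute with $f_!$ by additivity. So does the term with $i=0$, because $\Theta(\varphi_1)$ maps $f^{-1}(y)$ bijectively onto $f^{-1}(\Theta(\varphi_1)y)$.
\end{proof}

\begin{definition}\label{transfer}
For $H\le K\le\Gamma$, the \emph{transfer}
\[\Tr_H^K\colon H^*(\call_H,M)\to H^*(\call_K,M)\]
is the map induced by $(q_H^K)_!$ under the identification \eqref{identify}.
\end{definition}

It is immediate that the transfer is natural in $M$ and transitive in chains of subgroups.

\subsection{Geometric Interpretation and Comparison}\label{sub:geometric}
Suppose that $M$ is locally constant, meaning that it inverts all morphisms. Then our cochains are the simplicial cochains of the nerve with local coefficients, and $(q_H^\Gamma)_!$ is by definition the classical transfer of the covering $|\call_H|\simeq|\call[\Gamma/H]|\to|\call|$. Together with Proposition \ref{norm}, this gives \cite[Thm.~1.2]{LR} for index prime to $p$.

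That theorem also treats locally constant coefficients and a subgroup $(S_0,\calf_0,\call_0)$ of $p$-power index. Here $\call_0$ and $\call$ both lie in the quasicentric linking system $\call^q$. The inclusion $|\call|\to|\call^q|$ is a homotopy equivalence, and $|\call_0|\to|\call^q|$ is up to homotopy a covering whose number of sheets is the index \cite[Prop.~1.12 and Thm.~3.9]{BCGLO2}. The classical transfer of this covering is the required map.

\begin{remark}
For arbitrary $M$, our $\Tr_H^\Gamma$ is the same map as the transfer of \cite{LR}. Indeed, in degree $0$ it is given by
\[\Tr_H^\Gamma(m)_P=\sum_{gH\in\Gamma/H}M(u_g)\,m_{P_g},\]
where $u_g\colon P_g\to P$ is any isomorphism with $\Theta(u_g)=g$. Their transfer is obtained by applying this formula to an injective resolution of $M$, which stays injective over $\call_H$ \cite[Cor.~4.11 and Prop.~5.9]{LR}. Ours is a morphism of $\delta$-functors, so it is computed in the same way.
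\end{remark}

\section{Properties of the transfer}

We finish the proof of Theorem \ref{main} by checking each property on cochains.

\subsection{Normalization}
The first property counts the sheets.

\begin{proposition}\label{norm}
For $H\le K\le\Gamma$, the composite $\Tr_H^K\circ\Res_H^K$ is multiplication by $|K:H|$.
\end{proposition}
\begin{proof}
With $q=q_H^K$, we have
\[(q_!q^*c)(\sigma,y)=\sum_{x\in q^{-1}(y)}c(\sigma,y)=|K:H|\,c(\sigma,y).\qedhere\]
\end{proof}

\subsection{Conjugation and Double Cosets}
Let $V\le\Gamma$, $g\in\Gamma$ and $W=gVg^{-1}$. By Lemma \ref{isos}, choose for each $P$ an isomorphism $u_P\colon\kappa(P)\to P$ with $\Theta(u_P)=g$. Setting $\kappa(\varphi)=u_Q^{-1}\varphi u_P$ for $\varphi\colon P\to Q$ gives a functor $\kappa\colon\call_W\to\call_V$. \emph{Conjugation by $g$} is the map
\[c_g^*\colon H^*(\call_V,M)\xrightarrow{\ \kappa^*\ }H^*(\call_W,M\kappa)\xrightarrow{M(u)_*}H^*(\call_W,M).\]
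The conjugation of \cite[\S5.1]{LR} is the case where the $u_P$ are restrictions of a single element of $\aut_\call(S)$.

\begin{lemma}\label{conjugation}
Under \eqref{identify}, $c_g^*$ is induced by the $\Gamma$-map $\rho_g\colon\Gamma/W\to\Gamma/V$, $\gamma W\mapsto\gamma gV$. In particular, it does not depend on the choice of the $u_P$.
\end{lemma}
\begin{proof}
The morphisms $u_P\colon(\kappa(P),V)\to(P,gV)$ form a natural transformation $j_V\kappa\to\rho_gj_W$. Hence $j_W^*\rho_g^*=c_g^*j_V^*$ by Lemma \ref{invariance}(a).
\end{proof}

\begin{proposition}\label{double-coset}
For $H,K\le G\le\Gamma$,
\[\Res_H^G\circ\Tr_K^G=\sum_{g}\Tr_{H\cap gKg^{-1}}^H\circ\, c_g^*\circ\Res^K_{g^{-1}Hg\cap K},\]
where $g$ runs over any set of representatives for $H\backslash G/K$.
\end{proposition}
\begin{proof}
Let $Z\subseteq\Gamma/H\times\Gamma/K$ be the set of pairs whose entries have the same image in $\Gamma/G$. It is the disjoint union of the $\Gamma$-orbits $Z_g$ of the points $(H,gK)$. Let $s_g\colon Z_g\to\Gamma/H$ and $t_g\colon Z_g\to\Gamma/K$ be the projections. For a cochain $c$ on $\call[\Gamma/K]$,
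\[\bigl((q_H^G)^*(q_K^G)_!\,c\bigr)(\sigma,x)=\sum_{y\,:\,(x,y)\in Z}c(\sigma,y)=\sum_g\bigl((s_g)_!\,t_g^*c\bigr)(\sigma,x).\]
The stabilizer of $(H,gK)$ is $W=H\cap gKg^{-1}$. Identifying $Z_g$ with $\Gamma/W$, we get $s_g=q_W^H$ and $t_g=q_V^K\rho_g$, where $V=g^{-1}Hg\cap K$. So $(s_g)_!$ induces $\Tr_W^H$, and $t_g^*$ induces $c_g^*\circ\Res_V^K$ by Lemma \ref{conjugation}.
\end{proof}

\subsection{Stable Elements}\label{sub:stable}
Let $H\le K\le\Gamma$. Call $z\in H^*(\call_H,M)$ \emph{$K$-stable} if $c_g^*\Res^H_{g^{-1}Ug}(z)=\Res^H_U(z)$ whenever $g\in K$ and $U\le H\cap gHg^{-1}$. The argument of Cartan and Eilenberg \cite[XII.10.1]{CE} now applies, as it does in \cite[Thm.~6.6]{LR}.

\begin{corollary}
If $M$ takes values in $\Z_{(p)}$-modules, then $\Res_H^K$ is split injective, and its image consists of the $K$-stable elements.
\end{corollary}
\begin{proof}
By Proposition \ref{norm}, $|K:H|^{-1}\Tr_H^K$ is a left inverse. Restricted classes are stable by Lemma \ref{conjugation}, since for $g\in K$ the maps $\gamma U\mapsto\gamma gK$ and $\gamma U\mapsto\gamma K$ coincide. If $z$ is stable, then Propositions \ref{double-coset} and \ref{norm} give
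\[\Res_H^K\Tr_H^K(z)=\sum_{g\in H\backslash K/H}|H:H\cap gHg^{-1}|\,z=|K:H|\,z,\]
so $z$ lies in the image.
\end{proof}

\subsection{Frobenius Reciprocity}
The last property comes from taking a common factor out of a sum.

\begin{proposition}\label{frobenius}
Let $A$ be a functor from $\call$ to rings, and let $H\le K\le\Gamma$. For $w\in H^*(\call_K,A)$ and $z\in H^*(\call_H,A)$,
\[\Tr_H^K\bigl(\Res_H^K(w)\cup z\bigr)=w\cup\Tr_H^K(z).\]
\end{proposition}
\begin{proof}
Put $q=q_H^K$, and take cochains $a\in C^k(\call[\Gamma/K],A)$ and $b\in C^{n-k}(\call[\Gamma/H],A)$. For an $n$-simplex $\sigma$ of $\call$, set $\psi=\varphi_n\cdots\varphi_{k+1}$ and $\gamma=\Theta(\varphi_k\cdots\varphi_1)$. The front and back faces of $(\sigma,x)$ are $(\sigma',x)$ and $(\sigma'',\gamma x)$. So by \eqref{cup},
\begin{align*}
\bigl(q_!(q^*a\cup b)\bigr)(\sigma,y)
&=\sum_{x\in q^{-1}(y)}A(\psi)\bigl(a(\sigma',y)\bigr)\cdot b(\sigma'',\gamma x)\\
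&=A(\psi)\bigl(a(\sigma',y)\bigr)\cdot(q_!b)(\sigma'',\gamma y)\\
&=(a\cup q_!b)(\sigma,y).
\end{align*}
Since \eqref{identify} respects cup products, the proposition follows, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} applies to any small category with a functor $\Theta$ to a finite group, provided that the conclusion of Lemma \ref{isos} holds. Applied to $\call_K$ and $K$, it covers coefficient systems defined only on $\call_K$. Applied to $\call^{\mathrm{op}}$ and $\varphi\mapsto\Theta(\varphi)^{-1}$, it covers contravariant ones.
\end{remark}

\end{document}
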